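\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{sectsty}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Sine}{\mathsf{Sine}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\1}{\mathbf{1}}
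\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\title{\large\bf UNIQUENESS FOR THE $\Sine_\beta$ DLR EQUATIONS\\ BY AN EXCHANGE ARGUMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Assiotis: for every $\beta>0$, the only stationary point process of finite renormalised energy that solves the canonical Dobrushin--Lanford--Ruelle (DLR) equations of the one-dimensional log gas is $\Sine_\beta$. We sample two solutions independently and exchange their particles on an interval where the particle numbers agree. The uniqueness proof rests on the Pr\'ekopa--Leindler inequality, Hardy's inequality and the ergodic theorem. It needs the energy to be finite almost surely, and not necessarily in mean.
\end{abstract}

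\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The point process $\Sine_\beta$ describes the bulk of a one-dimensional log gas at inverse temperature $\beta$ on the scale of the particle spacing. It was constructed by Valk\'o and Vir\'ag \cite{VV} and by Killip and Stoiciu \cite{KS}, and we normalise it to have intensity one. Lebl\'e and Serfaty \cite{LS} showed that it minimises a free energy, and Erbar, Huesmann and Lebl\'e \cite{EHL} showed that there is no other stationary minimiser. Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM} proved that it solves the canonical DLR equations and asked whether these equations characterise it. For $\beta=2$ they pointed to the work of Kuijlaars and Mi\~na-D\'iaz \cite{KM}.

Assiotis \cite{A} answered the question for all $\beta$, among stationary processes of finite electric energy. He dilates the conditional law of a solution in $[0,L]$ and shows that its relative entropy with respect to a circular $\beta$-ensemble is $o(L)$ on average. A transport inequality for cyclic gaps and a limit theorem for Palm measures then identify the solution. The theorem has since been used to prove that $\Sine_\beta$ is tail trivial \cite{AS}.

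Chabredier and Lebl\'e \cite{CL} found a second route, for solutions whose mean square discrepancy on intervals of length $L$ is $O(\log^2L)$. They show that such solutions are stationary and minimise the free energy, and they conclude with the uniqueness theorem of \cite{EHL}.

Our aim is to prove the theorem of \cite{A} by elementary means. We compare two arbitrary solutions with each other, on intervals where they happen to contain the same number of particles. No reference ensemble and no dilation are then needed. We also do without number rigidity, number variance estimates, optimal transport, Palm measures and the free energy. The argument does not yield the entropy estimate of \cite{A} or the stationarity theorem of \cite{CL}.

\subsection{The DLR equations and the theorem}

Let $\Conf(\R)$ be the space of locally finite counting measures on $\R$, with the vague topology. A point process is a Borel probability measure $\bP$ on this space. It is stationary if it is invariant under the shifts $(\theta_t\gamma)(A)=\gamma(A+t)$, $t\in\R$. We write $\gamma_A$ for the restriction of $\gamma$ to $A$, and $[x]=\sum_i\delta_{x_i}$ for $x\in\R^n$.

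Let $\Lambda$ be a bounded Borel set of positive measure, let $\gamma\in\Conf(\R)$ and put $n=\gamma(\Lambda)$. For $p\in\N$ and $\Lambda_p=[-p/2,p/2]$, the truncated move function of \cite{DHLM} is
\begin{equation}\label{EqMove}
 \sM_{\Lambda,p}(x,\gamma)\defeq
 -\int_{\Lambda_p\setminus\Lambda}\int_\Lambda
 \log|s-u|\dd([x]-\gamma_\Lambda)(s)\dd\gamma(u),
 \qquad x\in\Lambda^n.
\end{equation}
We say that $\gamma$ is $\Lambda$-admissible if $\sM_{\Lambda,p}(\cdot,\gamma)$ converges uniformly, as $p\to\infty$, to a finite function $\sM_\Lambda(\cdot,\gamma)$, and
\begin{equation}\label{EqKernel}
 \mathsf G_\Lambda(\mathrm dx\mid\gamma)\propto
 \prod_{i<j}|x_i-x_j|^\beta\,\ee^{-\beta\sM_\Lambda(x,\gamma)}\dd x
\end{equation}
can be normalised to a probability measure on $\Lambda^n$.

\begin{defn}\label{DefDLR}
A point process $\bP$ solves the canonical $\beta$-DLR equations if, for every $\Lambda$ as above, $\bP$-almost every $\gamma$ is $\Lambda$-admissible and
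\begin{equation}\label{EqDLR}
 \int\Psi(\gamma)\,\bP(\mathrm d\gamma)
 =\iint\Psi([x]+\gamma_{\Lambda^c})\,
 \mathsf G_\Lambda(\mathrm dx\mid\gamma)\,\bP(\mathrm d\gamma)
\end{equation}
for all bounded Borel functions $\Psi$.
\end{defn}

This is \cite[Definition~2.2]{A} in particle coordinates. That definition also asks for a version of the kernel that is measurable with respect to $\gamma_{\Lambda^c}$ and $\gamma(\Lambda)$. We do not need this clause for uniqueness, and $\Sine_\beta$ satisfies it by the explicit formula in \cite[Theorem~2.1]{DHLM}. The renormalised electric energy $\cW^{\mathrm{div}}$ is recalled in Section~\ref{SecSetting}.

\begin{thm}[Assiotis {\cite[Theorem~1.1]{A}}]\label{ThmMain}
Let $\beta>0$. There is exactly one stationary solution $\bP$ of the canonical $\beta$-DLR equations with $\cW^{\mathrm{div}}(\bP)<\infty$, namely $\Sine_\beta$.
\end{thm}

The energy enters our proof through a single almost sure property. Define the discrepancy function of $\gamma$ by
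\[
 \sD_\gamma(0)=0,\qquad
 \sD_\gamma(b)-\sD_\gamma(a)=\gamma((a,b])-(b-a)\quad(a<b),
\]
and put
\[
 \cD(\gamma)\defeq\int_\R\frac{\sD_\gamma(t)^2}{t^2}\dd t.
\]
Proposition~\ref{PropEnergy} shows that $\cD$ is almost surely finite under any stationary process whose energy is almost surely finite. The uniqueness in Theorem~\ref{ThmMain} is therefore contained in the following statement.

\begin{thm}\label{ThmUnique}
Let $\beta>0$. At most one stationary solution of the canonical $\beta$-DLR equations satisfies $\cD<\infty$ almost surely.
\end{thm}

Some hypothesis beyond stationarity is necessary, even at intensity one, by the examples in \cite[Section~9]{A}.

\subsection{Strategy of proof}

Let $\gamma$ and $\gamma'$ be independent samples from two different solutions. By the ergodic theorem, with positive probability some spatial average over $[0,L]$ takes clearly different values for $\gamma$ and $\gamma'$ for all large $L$. Suppose that the two samples have the same number of particles in $[0,L]$.

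\begin{enumerate}[label=(\arabic*)]
\item In ordered coordinates the conditional law in $[0,L]$ is log-concave, with a strict gain from each gap. Hence it concentrates: given the exterior of $\gamma$, at least one of the two behaviours of the average has probability exponentially small in $L$.
\item Exchanging the particles of $\gamma$ and $\gamma'$ in $[0,L]$ multiplies the joint conditional density by the exponential of a boundary term. All interior interactions and both partition functions cancel. Finiteness of $\cD$ makes the boundary term small compared with $L$.
\end{enumerate}
So the situation described has exponentially small probability, and it occurs for only finitely many integers $L$. On the other hand, $\gamma((0,L])-\gamma'((0,L])$ is an integer-valued walk with stationary increments and zero speed. Such a walk returns to zero infinitely often, and this gives a contradiction.

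Section~\ref{SecExchange} proves the exponential bound, and Section~\ref{SecBoundary} estimates the boundary term. Section~\ref{SecEnergy} deduces $\cD<\infty$ from the energy. Section~\ref{SecRecurrence} contains the recurrence argument and the conclusion.

\paragraph{Sources of the ideas.}
Playing an $o(L)$ boundary term against a convexity gain of order $L$ is also the mechanism of \cite{A}. The integration by parts in Lemma~\ref{LemBoundary}(c) follows \cite[Section~6.2]{A}. The gain from nearest-neighbour gaps was used earlier in \cite{EHL}. The midpoint proof of concentration is that of Maurey \cite{Mau} and of Arias-de-Reyna, Ball and Villa \cite{ABV}. Exchanging parts of two independent samples where their height functions meet is the idea behind Sheffield's cluster swapping \cite[Chapter~8]{She}. Lemma~\ref{LemRecurrence} is a form of Atkinson's recurrence theorem \cite{Atk}. Section~\ref{SecEnergy} adapts the classical proof of Gagliardo's trace inequality \cite{Gag}; see \cite{HL} for related links between energy and discrepancy in the plane. What we add is the combination of exchange, concentration and recurrence. All of these steps are proved below.

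\section{Setting and quoted results}\label{SecSetting}

Here we define the energy and list everything that we use without proof.

\subsection{The electric energy}

We follow \cite[Section~2.3]{A} and \cite[Section~2.1]{EHL}. Identify $\R$ with $\R\times\{0\}\subset\R^2$ and fix $1<q<2$. A field $\mathrm E\in\mathrm L^q_{\mathrm{loc}}(\R^2;\R^2)$ is compatible with $\gamma$ if $-\operatorname{div}\mathrm E=2\pi(\gamma-\Leb)$ as distributions, where $\Leb$ is Lebesgue measure on the line. For $0<\eps<1$, its truncation is
\[
 \mathrm E_\eps\defeq\mathrm E-\int_\R\nabla\ell_\eps(\cdot-(s,0))\dd\gamma(s),
 \qquad \ell_\eps(X)=\max\{\log(\eps/|X|),0\}.
\]
Let $\sigma_\eps$ be the uniform probability measure on the circle $|X|=\eps$. Since $-\Delta\ell_\eps=2\pi(\delta_0-\sigma_\eps)$, we have
\begin{equation}\label{EqDivergence}
 -\operatorname{div}\mathrm E_\eps=2\pi(\sigma_\eps*\gamma-\Leb).
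\end{equation}
The energy of a configuration is
\begin{equation}\label{EqEnergy}
 \widetilde\cW^{\mathrm{div}}(\gamma)\defeq
 \inf_{\mathrm E}\lim_{\eps\downarrow0}\limsup_{R\to\infty}
 \left(\frac1{4\pi R}\int_{[-R,R]\times\R}|\mathrm E_\eps|^2+\log\eps\right),
\end{equation}
where $\mathrm E$ ranges over compatible fields and $\inf\varnothing=+\infty$. This functional is bounded below \cite{PS}, and one sets $\cW^{\mathrm{div}}(\bP)=\E_\bP[\widetilde\cW^{\mathrm{div}}]$.

\subsection{The quoted results}

As in \cite{A}, the existence half of Theorem~\ref{ThmMain} comes from earlier work. It plays no part in the proof of uniqueness.

\begin{prop}\label{PropExistence}
For every $\beta>0$, the process $\Sine_\beta$ is stationary \cite{VV}. It solves the canonical $\beta$-DLR equations \cite[Theorem~2.1 and Lemma~2.3]{DHLM}. It minimises the free energy \cite[Corollary~1.2]{LS}, and in particular $\cW^{\mathrm{div}}(\Sine_\beta)<\infty$.
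\end{prop}

For uniqueness we use three textbook results.

\begin{itemize}
\item \emph{The Pr\'ekopa--Leindler inequality} \cite[Theorem~7.1]{Gar}. If $w_0,w_1,w\geq0$ are integrable on $\R^n$ and $w(\frac{x+y}2)\geq\sqrt{w_0(x)w_1(y)}$ for all $x,y$, then $(\int w)^2\geq\int w_0\int w_1$.
\item \emph{Hardy's inequality} \cite[Theorem~327]{HLP}. For measurable $w\geq0$,
\[
 \int_0^\infty\left(\frac1t\int_0^tw(y)\dd y\right)^2\dd t\leq4\int_0^\infty w(y)^2\dd y.
\]
\item \emph{The ergodic theorem} \cite[Chapter~10]{Kal}. If $\bP$ is stationary and $f$ is bounded and Borel, then $L^{-1}\int_0^Lf(\theta_t\gamma)\dd t\to\E_\bP[f\mid\mathscr I]$ almost surely, where $\mathscr I$ is the $\sigma$-field of shift-invariant events.
\end{itemize}

We also note that a stationary process almost surely has no particle at a given point. Indeed, $\bP(\gamma(\{t\})>0)$ does not depend on $t$, and its integral over $t\in[0,1]$ vanishes by Fubini's theorem.

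\section{The finite-volume exchange estimate}\label{SecExchange}

The goal of this section is the exponential bound of Proposition~\ref{PropExponential}. Neither stationarity nor the energy is involved.

\subsection{An exchange inequality}

Put $I_L=[0,L]$ and $\Sigma_{n,L}=\{x\in\R^n:0<x_1<\dots<x_n<L\}$. For $x\in\Sigma_{n,L}$, let $g_i(x)=x_{i+1}-x_i$. We measure the difference between the gaps of $x,y\in\Sigma_{n,L}$ by
\[
 r_i(x,y)\defeq\frac{g_i(x)-g_i(y)}{g_i(x)+g_i(y)},
 \qquad
 \sd(x,y)\defeq\sum_{i=1}^{n-1}r_i(x,y)^2,
\]
so that $\sd=0$ when $n\leq1$.

\begin{lem}\label{LemExchange}
Let $\mu,\mu'$ be probability densities on $\Sigma_{n,L}$, where
\[
 \mu(x)=\prod_{i<j}(x_j-x_i)^\beta\,\ee^{-V(x)}
\]
with $V$ convex. Let $A,A'\subset\Sigma_{n,L}$ be Borel sets such that $\sd\geq\kappa$ on $A\times A'$. For $K\in\R$, put
\[
 T=\{(x,y)\in A\times A':\mu(x)\mu'(y)\leq\ee^K\mu(y)\mu'(x)\}.
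\]
Then $(\mu\otimes\mu')(T)\leq\ee^{(K-\beta\kappa)/2}$.
\end{lem}

\begin{proof}
Let $x,y\in\Sigma_{n,L}$ and $z=(x+y)/2$. For $i<j$, the arithmetic--geometric mean inequality gives $z_j-z_i\geq\sqrt{(x_j-x_i)(y_j-y_i)}$. For $j=i+1$ we keep the gain:
\[
 g_i(z)=(1-r_i^2)^{-1/2}\sqrt{g_i(x)g_i(y)}\geq\ee^{r_i^2/2}\sqrt{g_i(x)g_i(y)}.
\]
As $V$ is convex, it follows that $\mu(z)\geq\ee^{\beta\sd(x,y)/2}\sqrt{\mu(x)\mu(y)}$. Extend $\mu$ by zero to $\R^n$ and apply the Pr\'ekopa--Leindler inequality with $w_0=\mu\1_A$, $w_1=\mu\1_{A'}$ and $w=\ee^{-\beta\kappa/2}\mu$. This gives
\[
 \mu(A)\mu(A')\leq\ee^{-\beta\kappa}.
\]
Now $(\mu\otimes\mu')(T)\leq\mu(A)$, while the definition of $T$ gives
\[
 (\mu\otimes\mu')(T)\leq\ee^K\iint_{A\times A'}\mu(y)\mu'(x)\dd x\dd y\leq\ee^K\mu(A').
\]
Multiplying these two bounds proves the lemma.
\end{proof}

\subsection{Spatial averages and gaps}

Let $z_1(\gamma)\leq z_2(\gamma)\leq\cdots$ be the particles of $\gamma$ in $(0,\infty)$, listed with multiplicity. For $k\in\N$ and $\varphi\in C^1_c(\R^k)$, define
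\begin{equation}\label{EqObservable}
 f(\gamma)\defeq\varphi(z_1(\gamma),\dots,z_k(\gamma)),
 \qquad
 F_L(\gamma)\defeq\frac1L\int_0^Lf(\theta_t\gamma)\dd t,
\end{equation}
with $f(\gamma)=0$ if there are fewer than $k$ such particles. The next lemma says that two configurations with different averages must differ in many gaps.

\begin{lem}\label{LemGaps}
Given $\varphi$ and $\delta>0$, there are $c>0$ and $L_0$ with the following property. Let $L\geq L_0$, $n\geq0$ and $x,y\in\Sigma_{n,L}$, and let $\gamma,\gamma'$ restrict to $[x],[y]$ on $I_L$. If $|F_L(\gamma)-F_L(\gamma')|\geq\delta$, then $\sd(x,y)\geq cL$.
\end{lem}

\begin{proof}
Let $\varphi$ be supported in $[-R,R]^k$. The points $x_i$ cut $I_L$ into $n+1$ cells. Since $f(\theta_t\gamma)=0$ unless the next particle after $t$ is within distance $R$, each cell contributes at most $R\|\varphi\|_\infty$ in absolute value to $LF_L(\gamma)$. For $1\leq i\leq n-k$, the cell $(x_i,x_{i+1})$ contributes exactly $\Phi(g_i(x),\dots,g_{i+k-1}(x))$, where
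\[
 \Phi(g_1,\dots,g_k)=\int_0^{g_1}\varphi(s,s+g_2,\dots,s+g_2+\dots+g_k)\dd s.
\]
Only $s\leq R$ matters in this integral, so $\Phi$ is bounded and Lipschitz. At most $k+1$ cells remain, and the same description holds for $\gamma'$. Hence, with $C>0$ depending only on $\varphi$,
\[
 \delta L\leq L|F_L(\gamma)-F_L(\gamma')|\leq C+C\sum_{i=1}^{n-1}\min\{1,|g_i(x)-g_i(y)|\}.
\]
Let $\tau>0$. The $i$-th summand is at most $\tau(g_i(x)+g_i(y))$ if $|r_i|\leq\tau$, and at most $r_i^2/\tau^2$ otherwise. The gaps of each configuration sum to at most $L$, so
\[
 \delta L\leq C+2C\tau L+C\tau^{-2}\sd(x,y).
\]
Take $\tau=\delta/(8C)$, $L_0=4C/\delta$ and $c=\delta\tau^2/(2C)$.
\end{proof}

\subsection{Two independent DLR solutions}

The cost of exchanging the particles of $\gamma$ and $\gamma'$ in $I_L$ is the Borel function
\[
 \sS_L(\gamma,\gamma')\defeq\limsup_{p\to\infty}
 \int_{\Lambda_p\setminus I_L}\int_{I_L}\log|s-u|\dd(\gamma-\gamma')(s)\dd(\gamma-\gamma')(u).
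\]

\begin{prop}\label{PropExponential}
Let $\bP,\bP'$ solve the canonical $\beta$-DLR equations. Fix $\varphi$ and $\alpha<\alpha'$, and take $c,L_0$ from Lemma~\ref{LemGaps} with $\delta=\alpha'-\alpha$. For $L\geq L_0$, the event
\[
 \mathscr A_L\defeq\left\{(\gamma,\gamma'):
 \gamma(I_L)=\gamma'(I_L),\ F_L(\gamma)\leq\alpha,\ F_L(\gamma')\geq\alpha',\
 \sS_L(\gamma,\gamma')\leq\frac{cL}2\right\}
\]
satisfies $(\bP\otimes\bP')(\mathscr A_L)\leq\ee^{-\beta cL/4}$.
\end{prop}

\begin{proof}
For $I_L$-admissible $\gamma$, let $\mu_\gamma$ be the density of the ordered particles under $\mathsf G_{I_L}(\cdot\mid\gamma)$, and write $\gamma^x=[x]+\gamma_{I_L^c}$. Applying \eqref{EqDLR} in each variable gives
\[
 (\bP\otimes\bP')(\mathscr A_L)
 =\iint(\mu_\gamma\otimes\mu_{\gamma'})\{(x,y):(\gamma^x,\gamma'^{\,y})\in\mathscr A_L\}
 \,\bP(\mathrm d\gamma)\,\bP'(\mathrm d\gamma').
\]
We bound the integrand for fixed admissible $\gamma,\gamma'$. We may assume that they have the same number $n$ of particles in $I_L$. By Lemma~\ref{LemGaps}, the sets
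\[
 A=\{x\in\Sigma_{n,L}:F_L(\gamma^x)\leq\alpha\},\qquad
 A'=\{y\in\Sigma_{n,L}:F_L(\gamma'^{\,y})\geq\alpha'\}
\]
satisfy $\sd\geq cL$ on $A\times A'$. In particular, the integrand vanishes if $n\leq1$.

Let $n\geq2$. For $u\notin I_L$, the function $s\mapsto-\log|s-u|$ is convex on $I_L$. So the functions \eqref{EqMove} are convex in $x$, and so is their limit. Thus $\mu_\gamma$ has the form required in Lemma~\ref{LemExchange}. Moreover, \eqref{EqKernel} and \eqref{EqMove} give
\begin{align*}
 \log\frac{\mu_\gamma(x)\mu_{\gamma'}(y)}{\mu_\gamma(y)\mu_{\gamma'}(x)}
 &=\beta\bigl[\sM_{I_L}(y,\gamma)-\sM_{I_L}(x,\gamma)+\sM_{I_L}(x,\gamma')-\sM_{I_L}(y,\gamma')\bigr]\\
 &=\beta\,\sS_L(\gamma^x,\gamma'^{\,y}).
\end{align*}
Lemma~\ref{LemExchange}, with $\kappa=cL$ and $K=\beta cL/2$, now bounds the integrand by $\ee^{-\beta cL/4}$.
\end{proof}

\section{The boundary term}\label{SecBoundary}

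We now bound the exchange cost by two terms, one for each endpoint of $I_L$. The estimates in this section are deterministic.

For a pair $\omega=(\gamma,\gamma')$, write $\theta_t\omega=(\theta_t\gamma,\theta_t\gamma')$ and $\sH_\omega=\sD_\gamma-\sD_{\gamma'}$. This is an integer-valued step function with Stieltjes measure $\gamma-\gamma'$, and
\begin{equation}\label{EqCocycle}
 \sH_{\theta_a\omega}(t)=\sH_\omega(a+t)-\sH_\omega(a).
\end{equation}
Define
\[
 \sB_L^\pm(\omega)\defeq\int_0^L\int_0^\infty
 \frac{|\sH_\omega(\pm s)\,\sH_\omega(\mp t)|}{(s+t)^2}\dd t\dd s.
\]

\begin{lem}\label{LemBoundary}
Let $\omega=(\gamma,\gamma')$, where $\cD(\gamma)$ and $\cD(\gamma')$ are finite and neither configuration has a particle at an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sD_\gamma(t)$, $\sD_{\gamma'}(t)$ and $\sH_\omega(t)$ are $o(|t|)$ as $|t|\to\infty$.
\item $\sB_L^\pm(\omega)=o(L)$ as $L\to\infty$.
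\item If $L\in\N$ and $\sH_\omega(L)=0$, then $\gamma(I_L)=\gamma'(I_L)$ and
\[
 |\sS_L(\omega)|\leq\sB_L^+(\omega)+\sB_L^-(\theta_L\omega).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sH=\sH_\omega$.

(a) Suppose that $|\sD_\gamma(t)|\geq2\delta|t|$, with $0<\delta<1$. Since $s\mapsto\sD_\gamma(s)+s$ is non-decreasing, $|\sD_\gamma|\geq\delta|t|$ on an interval of length $\delta|t|$ with one endpoint at $t$. This interval contributes at least $\delta^3|t|/4$ to $\cD(\gamma)$, so $|t|\leq4\cD(\gamma)/\delta^3$. The same holds for $\gamma'$.

(b) The function $h(t)=\sH(t)/t$ belongs to $\mathrm L^2(\R)$. For $s>0$, the Cauchy--Schwarz inequality gives
\[
 \int_0^\infty\frac{|\sH(\mp t)|}{(s+t)^2}\dd t
 \leq\int_0^\infty\frac{|h(\mp t)|}{s+t}\dd t\leq\frac{\|h\|_2}{\sqrt s}.
\]
Using it again on $[0,M]$ and on $[M,L]$, we obtain
\[
 \sB_L^\pm(\omega)\leq\|h\|_2\int_0^L|h(\pm s)|\sqrt s\dd s
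 \leq\|h\|_2\bigl(M\|h\|_2+L\|h\1_{\{|t|>M\}}\|_2\bigr).
\]
Divide by $L$, let $L\to\infty$, and then let $M\to\infty$.

(c) There are no particles at $0$ or $L$, and $\sH(0)=\sH(L)=0$. Hence the counts in $I_L$ agree and $\sH$ vanishes near both endpoints. For $u\notin(0,L)$, integration by parts gives
\[
 U(u)\defeq\int_{I_L}\log|s-u|\dd\sH(s)=\int_0^L\frac{\sH(s)}{u-s}\dd s.
\]
The function $U$ is smooth on $\R\setminus(0,L)$ and is $O(1/|u|)$ at infinity. Integrate by parts once more, on each of the two components of $\Lambda_p\setminus I_L$. The boundary terms at $0$ and $L$ vanish, and those at $\pm p/2$ tend to zero by (a). Therefore, as $p\to\infty$,
\[
 \int_{\Lambda_p\setminus I_L}U(u)\dd\sH(u)
 =\int_{\Lambda_p\setminus I_L}\int_0^L\frac{\sH(s)\sH(u)}{(u-s)^2}\dd s\dd u+o(1).
\]
The part with $u<0$ is at most $\sB_L^+(\omega)$ in absolute value. By \eqref{EqCocycle} we have $\sH(L+t)=\sH_{\theta_L\omega}(t)$, so the part with $u>L$ is at most $\sB_L^-(\theta_L\omega)$ in absolute value.
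\end{proof}

\section{From the electric energy to the discrepancy}\label{SecEnergy}

This is the only place where the energy hypothesis is used. We express the discrepancy of an interval as a flux through the square having that interval as a diagonal, and then apply Hardy's inequality.

\begin{prop}\label{PropEnergy}
If $\bP$ is stationary and $\widetilde\cW^{\mathrm{div}}<\infty$ almost surely, then $\cD<\infty$ almost surely.
\end{prop}

\begin{proof}
Fix $\gamma$ of finite energy. Constants $C_\gamma$ are finite and may change from line to line. By \eqref{EqEnergy}, there are a compatible field $\mathrm E$ and $\eps\in(0,1)$ such that $\int_{[-R,R]\times\R}|\mathrm E_\eps|^2\leq C_\gamma R$ for $R\geq1$. Let $\chi$ be a smooth probability density supported in the unit disc, and put $\mathrm J=-(2\pi)^{-1}\chi*\mathrm E_\eps$. This field is smooth. By \eqref{EqDivergence} and Jensen's inequality,
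\[
 \operatorname{div}\mathrm J=\chi*\sigma_\eps*\gamma-\chi*\Leb,
 \qquad
 \int_{[-R,R]\times\R}|\mathrm J|^2\leq C_\gamma R\quad(R\geq1).
\]

For $a<b$, let $Q(a,b)$ be the integral of $\operatorname{div}\mathrm J$ over the square
\[
 \{(s,y)\in\R^2:a+|y|\leq s\leq b-|y|\}.
\]
In $\operatorname{div}\mathrm J$, the charge at $(s,0)$, whether particle or background, is spread within the disc of radius $2$ about that point. This disc lies inside the square if $s\in[a+3,b-3]$, and it misses the square if $s\notin(a-3,b+3)$. Consequently, for $b-a\geq12$,
\begin{equation}\label{EqSandwich}
 Q(a+3,b-3)-12\leq\sD_\gamma(b)-\sD_\gamma(a)\leq Q(a-3,b+3)+12.
\end{equation}

Fix $R\geq1$ and set $w(s,y)=\1_{\{|s|\leq R\}}(|\mathrm J(s,y)|+|\mathrm J(s,-y)|)$ for $y>0$. For $-R\leq a<b\leq R$, the divergence theorem gives
\[
 |Q(a,b)|\leq\sqrt2\int_0^{b-a}w(a+y,y)\dd y+\sqrt2\int_0^{b-a}w(b-y,y)\dd y.
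\]
Apply Hardy's inequality in the variable $b-a$, with $a$ fixed in the first term and $b$ fixed in the second. Integrating over the remaining variable, we find
\[
 \iint_{-R\leq a<b\leq R}\frac{Q(a,b)^2}{(b-a)^2}\dd a\dd b
 \leq32\int_0^\infty\int_\R w(s,y)^2\dd s\dd y\leq C_\gamma R.
\]
We combine this bound, for $R+3$ in place of $R$, with \eqref{EqSandwich}. Since $b-a\pm6\leq\frac32(b-a)$ when $b-a\geq12$, we get
\begin{equation}\label{EqTrace}
 \iint_{[-R,R]^2}\1_{\{|b-a|\geq12\}}
 \frac{(\sD_\gamma(b)-\sD_\gamma(a))^2}{(b-a)^2}\dd a\dd b\leq C_\gamma R\qquad(R\geq1).
\end{equation}

For $M\in\N$, consider the bounded function
\[
 e_M(\gamma)=\min\left\{M,\int_{12\leq|t|\leq M}\frac{\sD_\gamma(t)^2}{t^2}\dd t\right\}.
\]
Since $\sD_{\theta_a\gamma}(t)=\sD_\gamma(a+t)-\sD_\gamma(a)$, the bound \eqref{EqTrace} gives $\int_0^Re_M(\theta_a\gamma)\dd a\leq C_\gamma(R+M)$, with $C_\gamma$ independent of $M$. By the ergodic theorem, $\sup_M\E_\bP[e_M\mid\mathscr I]<\infty$ almost surely. By monotone convergence, $\sup_Me_M$ has almost surely finite conditional expectation, so it is almost surely finite. This controls the part of $\cD$ with $|t|\geq12$. The remaining part is finite because $\sD_\gamma$ is locally bounded and, when $\gamma(\{0\})=0$, equals $-t$ near $0$.
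\end{proof}

\section{Recurrence and uniqueness}\label{SecRecurrence}

It remains to find intervals to which Proposition~\ref{PropExponential} applies. In this section $\bP$ and $\bP'$ are stationary point processes under which $\cD<\infty$ almost surely, and $\mathbb P=\bP\otimes\bP'$. The measure $\mathbb P$ is shift invariant, and $\mathbb P$-almost every pair $\omega$ satisfies the hypotheses of Lemma~\ref{LemBoundary}.

\subsection{Intervals with equal particle numbers}

The boundary term has to be small at both ends of the interval. We therefore need returns of $\sH_\omega$ to zero at which the shifted pair lies in a prescribed set.

\begin{lem}\label{LemRecurrence}
Let $\mathscr G$ be a Borel set of pairs and let $m\in\N$. For $\mathbb P$-almost every $\omega\in\mathscr G$, there is an integer $L\geq m$ such that $\sH_\omega(L)=0$ and $\theta_L\omega\in\mathscr G$.
\end{lem}

\begin{proof}
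Let $\mathscr N$ be the set of $\omega\in\mathscr G$ for which there is no such $L$. Suppose that $i<j$ are integers with $\theta_i\omega,\theta_j\omega\in\mathscr N$ and $\sH_\omega(i)=\sH_\omega(j)$. Then $\sH_{\theta_i\omega}(j-i)=0$ by \eqref{EqCocycle}, so $j-i<m$. Thus, along the integer times at which the orbit visits $\mathscr N$, the function $\sH_\omega$ takes each value at most $m$ times. Its values are integers, so almost surely
\[
 \sum_{j=0}^{N-1}\1_{\mathscr N}(\theta_j\omega)
 \leq m\Bigl(1+2\max_{0\leq j<N}|\sH_\omega(j)|\Bigr)=o(N)
\]
by Lemma~\ref{LemBoundary}(a). The left-hand side has mean $N\,\mathbb P(\mathscr N)$. Dividing by $N$ and using bounded convergence gives $\mathbb P(\mathscr N)=0$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{ThmUnique}]
Suppose that $\bP\neq\bP'$ and that both solve the DLR equations. By Lemma~\ref{LemBoundary}(a), both have infinitely many particles in $(0,\infty)$ almost surely. The expectations of the functions $f$ in \eqref{EqObservable} therefore determine the law of the configuration on $(0,\infty)$ and, by stationarity, on $\R$. So, replacing $\varphi$ by $-\varphi$ if necessary, we can choose $\varphi,\alpha,\alpha'$ with
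\[
 \E_\bP[f]<\alpha<\alpha'<\E_{\bP'}[f].
\]
By the ergodic theorem, under each law $F_L$ converges almost surely to a limit with the same mean as $f$. Hence
\begin{equation}\label{EqPositive}
 \bP\Bigl(\lim_{L\to\infty}F_L<\alpha\Bigr)>0,
 \qquad
 \bP'\Bigl(\lim_{L\to\infty}F_L>\alpha'\Bigr)>0.
\end{equation}

Take $c$, $L_0$ and $\mathscr A_L$ from Proposition~\ref{PropExponential}. For an integer $m\geq L_0$, let $\mathscr G_m$ be the set of pairs $\omega=(\gamma,\gamma')$ such that
\[
 F_L(\gamma)\leq\alpha,\qquad F_L(\gamma')\geq\alpha',\qquad
 \max\{\sB_L^+(\omega),\sB_L^-(\omega)\}\leq\frac{cL}4
\]
for all integers $L\geq m$. These sets increase with $m$. By \eqref{EqPositive}, independence and Lemma~\ref{LemBoundary}(b), we have $\lim_m\mathbb P(\mathscr G_m)>0$.

For almost every $\omega\in\mathscr G_m$, Lemma~\ref{LemRecurrence} provides an integer $L\geq m$ with $\sH_\omega(L)=0$ and $\theta_L\omega\in\mathscr G_m$. By Lemma~\ref{LemBoundary}(c), the two configurations have the same number of particles in $I_L$, and
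\[
 \sS_L(\omega)\leq\sB_L^+(\omega)+\sB_L^-(\theta_L\omega)\leq\frac{cL}2.
\]
Thus $\omega\in\mathscr A_L$. Proposition~\ref{PropExponential} now gives
\[
 \mathbb P(\mathscr G_m)\leq\sum_{L\geq m}\mathbb P(\mathscr A_L)
 \leq\sum_{L\geq m}\ee^{-\beta cL/4}\xrightarrow[m\to\infty]{}0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Proposition~\ref{PropExistence}, $\Sine_\beta$ is a stationary solution of finite energy. Under any such solution, $\widetilde\cW^{\mathrm{div}}$ is almost surely finite, so $\cD<\infty$ almost surely by Proposition~\ref{PropEnergy}. Theorem~\ref{ThmUnique} shows that there is only one.
\end{proof}

\end{document}
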